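\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title[Explicit exponents for bracket quadratic differences]{Explicit exponents for sets with no bracket quadratic differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A\subseteq\{1,\dots,N\}$ contain no two distinct elements differing by a number $n\lfloor\beta n\rfloor$ with $n\in\mathbb N$. Under a Diophantine condition on $\beta$, Younis proved that $|A|\ll N^{1-c}$ for an unspecified $c>0$. We prove that $|A|\ll N^{7/8+\eps}$ for $\beta=\sqrt[3]2$ and for every other real algebraic $\beta$ with irrational square, and that $|A|\ll N^{6/7+\eps}$ for almost every $\beta$. The first bound comes from a one-sided exponential sum estimate whose exponent we show to be best possible. The second passes this barrier by means of a fourth moment inequality for quadratic irrationals of a fixed discriminant.
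\end{abstract}
\maketitle

\section{Introduction}

Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} showed that a set $A\subseteq\{1,\dots,N\}$ with no non-zero square difference has $o(N)$ elements. Following work of Bloom and Maynard \cite{BM} and of Green and Sawhney \cite{GS}, among others, Fan and Lott \cite{FL} obtained $|A|\ll N\exp(-c\sqrt{\log N\log\log N})$, and a power saving is announced in \cite{OAI}. Power savings are known for differences avoiding shifted primes, by Green \cite{Green}, and for differences avoiding cubes, where Fan, Lott, Magyar, Matolcsi, and Ruzsa \cite{FLMMR} reach $N^{59/60+\eps}$.

This article concerns the bracket quadratic $n\lfloor\beta n\rfloor$. Call a set of integers \emph{$\beta$-free} if it contains no distinct $x,x'$ with
\[x-x'=n\lfloor\beta n\rfloor\qquad\text{for some }n\in\mathbb N.\]
Qualitative results go back to Bergelson and H{\aa}land \cite{BH}. Younis \cite{You} proved that $\beta$-free sets $A\subseteq\{1,\dots,N\}$ satisfy $|A|\ll N^{1-c}$ when $\beta$ and $\beta^2$ are irrational and non-Liouville. That proof, like the related work of Neale \cite{Neale} and Daskalakis \cite{Dask}, rests on the Green--Tao equidistribution theorem \cite{GT}, and it supplies no numerical value of $c$. Our first result gives an explicit exponent for the same range of $\beta$.

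\begin{theorem}\label{thm1}
Suppose $\beta$ is real and $\beta^2$ is irrational, with finite irrationality exponent $\mu$. Then every $\beta$-free set $A\subseteq\{1,\dots,N\}$ satisfies
\[|A|\ll_{\beta,\eps}N^{1-\frac1{4\mu}+\eps}.\]
In particular, $|A|\ll_{\beta,\eps}N^{7/8+\eps}$ if $\beta$ is algebraic and $\beta^2\notin\Q$.
\end{theorem}

Here $\mu\geq2$ is the least number such that $\|a\beta^2\|\gg_\eps a^{1-\mu-\eps}$ for all $a\in\mathbb N$ and $\eps>0$, and the last assertion follows from Roth's theorem. For typical $\beta$ we have $\mu=2$ too, but then we can do better.

\begin{theorem}\label{thm2}
For Lebesgue almost every $\beta\in\R$, every $\beta$-free set $A\subseteq\{1,\dots,N\}$ satisfies
\[|A|\ll_{\beta,\eps}N^{6/7+\eps}.\]
\end{theorem}

Theorem \ref{thm2} holds under the explicit condition \eqref{typical}, which limits the square factors of $ab$ for good approximations $b/a$ to $\beta^2$. We cannot verify this condition for $\beta=\sqrt[3]2$. Nor do we determine the true exponent: the best lower bound we know is the greedy one, of order $N^{1/2}$, recorded in \cite{You}.

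\subsection{The van der Corput property}
For a positive integer $X$, put
\[S(\theta)=S_X(\theta)=\sum_{1\leq n\leq X}e(\theta n\lfloor\beta n\rfloor).\]
If $\Re S\geq-V$ everywhere, where $V\geq1$, then $(V+\Re S)/(V+X)$ is a non-negative cosine polynomial which equals $1$ at the origin and has constant term $O(V/X)$. Polynomials of this kind witness the van der Corput property of Kamae and Mend\`es France \cite{KMF}, and their constant terms control the density of $\beta$-free sets. Younis showed that one may take $V=X^{1-c'}$ for some $c'>0$. We find the optimal exponent for most $\beta$.

\begin{theorem}\label{thm3}
With $\beta$ and $\mu$ as in Theorem \ref{thm1}, and $X$ large in terms of $\beta$ and $\eps$, we have
\begin{equation}\label{onesided}
\Re S_X(\theta)\geq-X^{1-\frac1{2\mu}+\eps}\qquad(\theta\in\R).
\end{equation}
Suppose moreover that $\mu=2$ and that, for some $M>0$,
\begin{equation}\label{indep}
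|u_0+u_1\beta+u_2\beta^2|\gg|u|^{-M}\qquad(u\in\Z^3\setminus\{0\}).
\end{equation}
Then, as $X\to\infty$,
\begin{equation}\label{sharp}
\min_{\theta\in\R}\Re S_X(\theta)=-X^{3/4+o(1)}.
\end{equation}
\end{theorem}

The hypotheses for \eqref{sharp} hold for every real algebraic $\beta$ of degree at least $3$, by the theorems of Roth and Liouville. They also hold for almost every $\beta$, by the Borel--Cantelli lemma. For these $\beta$, the exponent $7/8$ is thus exactly what the above cosine polynomial can deliver, and Theorem \ref{thm2} lies beyond it. We make no claim about cosine polynomials with other coefficients.

\subsection{Major and minor arcs}
We regard $S(\theta)$ as a sum of $e(\theta nm)$ over the integer points of a thin parallelogram. Weyl differencing bounds such a sum in terms of the successive minima of a symplectic lattice. This device goes back to Davenport \cite{Dav}; see also \cite{BGHM} and, for an automorphic formulation, \cite{MW}. From the Pl\"ucker coordinates of two short vectors, we find that $S(\theta)$ can be large in only two ways. Either $\theta$ is near a rational of small denominator, or
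\[\theta\approx\frac{r+\sqrt{ab}}{c},\qquad r^2\equiv ab\pmod c,\]
where $b/a$ is a good approximation to $\beta^2$. We speak of \emph{major arcs} and \emph{quadratic arcs} respectively.

As Younis observed, the main term on the major arcs has non-negative real part. When $\mu=2$, the sum is at most $X^{3/4+\eps}$ away from the major arcs, and certain quadratic arcs attain essentially this size.

For Theorem \ref{thm2} we show that the Fourier transform of a sparse set cannot concentrate on the quadratic arcs. Bloom and Maynard \cite{BM} used additive energy for a similar purpose, with rational frequencies. Our frequencies are quadratic irrationals $\gamma$, and we attach to each the class $\pi(\gamma)$ of its denominator in the Arakelov class group. A determinant argument, in the spirit of \cite{HB}, shows that the approximate value of \emph{either} of $\gamma+\gamma'$ and $\gamma-\gamma'$ nearly determines the \emph{sum} $\pi(\gamma)+\pi(\gamma')$. This mismatch of signs forces the additive energy to be essentially diagonal.

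\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Fourier transforms are $\widehat\psi(\xi)=\int\psi(x)e(-\xi x)\,\mathrm dx$, and $F_A(\theta)=\sum_{n\in A}e(n\theta)$. The largest integer whose square divides $D$ is denoted $f(D)$. Throughout, $\beta$ satisfies the hypothesis of Theorem \ref{thm1} and $X$ is a sufficiently large integer. Implied constants may depend on $\beta$ and on the arbitrarily small number $\eps>0$, whose value may change from line to line.

\subsection{Organisation}
Section \ref{background} collects the tools we need. The large values of $S$ are located in Section \ref{large}. Section \ref{major} treats the major arcs and proves \eqref{onesided} and Theorem \ref{thm1}, and Section \ref{negative} completes the proof of Theorem \ref{thm3}. The fourth moment inequality occupies Section \ref{fourth}, and Theorem \ref{thm2} is deduced in Section \ref{almostall}.

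\section{Background theory}\label{background}

\subsection{A cutoff function}
If $l$ is the integer nearest to $k\beta$, where $k\geq1$, then
\begin{equation}\label{squaring}
|k^2\beta^2-l^2|\leq(2|\beta|+1)k\|k\beta\|.
\end{equation}
Hence $\beta$ is itself irrational and non-Liouville, and we may fix $\eta=X^{-O(1)}$ smaller than $1/(2X)$ and than every $\|n\beta\|$ with $1\leq n\leq X$. Let $\psi$ be the convolution of $1_{[0,1]}$ with $(2\eta)^{-1}1_{[-\eta,\eta]}$. For integers $n,m$ we have $\psi((n-\frac12)/X)=1_{1\leq n\leq X}$ and
\begin{equation}\label{detect}
\psi(\beta n-m)=1_{m=\lfloor\beta n\rfloor}\qquad(1\leq n\leq X).
\end{equation}
Also
\begin{equation}\label{psihat}
\widehat\psi(0)=1,\qquad\widehat\psi(\xi)\ll\min(1,|\xi|^{-1},\eta^{-1}\xi^{-2}),\qquad\int|\widehat\psi|\ll\log X.
\end{equation}

\subsection{Lattices}\label{lattices}
We use two standard facts from the geometry of numbers. A lattice of covolume $1$ in $\R^4$, with successive minima $\lambda_1\leq\dots\leq\lambda_4$, has $\prod_i\lambda_i\asymp1$ and contains $O(\prod_i(1+R/\lambda_i))$ points of length at most $R$. Secondly, the points of a planar lattice of covolume $V$ in a symmetric convex body of area $V'$ either lie on one line through the origin or number $O(V'/V)$. In particular, $O(1+V'/V)$ of them are primitive.

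\subsection{Real quadratic fields}
Let $D\leq X^{O(1)}$ be a positive non-square integer, let $K=\Q(\sqrt D)\subset\R$, and let $\OO$ be its ring of integers. We write $\bar\alpha$ for the Galois conjugate of $\alpha$, and $\Nm$ and $\Tr$ for the norm and trace. An integral ideal of norm $X^{O(1)}$ has $O(X^\eps)$ divisors.

The \emph{Arakelov class group} $\mathcal G$ (see \cite{Schoof}) is the group of pairs $(\mathfrak a,t)$, with $\mathfrak a$ a fractional ideal and $t\in\R$, modulo the pairs $(\alpha\OO,\log|\alpha/\bar\alpha|)$ with $\alpha\in K^\times$. We write it additively, and let $[\mathfrak a]$ be the class of $(\mathfrak a,0)$. Ideals generated by rationals have class $0$, so $[\bar{\mathfrak a}]=-[\mathfrak a]$. Let $|g|$ be the least $|t|$ such that $(\OO,t)$ represents $g$, or $\infty$ if there is no such $t$. Thus $|[\mathfrak a]-[\mathfrak b]|\leq R$ precisely when $\mathfrak a=\alpha\mathfrak b$ for some $\alpha$ with $\bigl|\log|\alpha/\bar\alpha|\bigr|\leq R$.

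The group $\mathcal G$ consists of one circle for each ideal class. The length of each circle is twice the regulator, which exceeds $1/2$. Partition the circles into arcs with lengths in $[1/2,1]$, and call these \emph{cells}. A ball of radius $R\geq1$ meets $O(R)$ cells. By genus theory the ideal class group, and hence $\mathcal G$, has $O(X^\eps)$ elements of order dividing $2$. If $|2g|\leq2R$, then $g$ is within distance $R$ of such an element. Consequently, for all $h\in\mathcal G$ and $R\geq1$,
\begin{equation}\label{halving}
\{g\in\mathcal G:|2g-h|\leq R\}\quad\text{meets }O(RX^\eps)\text{ cells}.
\end{equation}

The \emph{denominator} of $\zeta\in K$ is the integral ideal $\dd(\zeta)=(\OO+\zeta\OO)^{-1}$. We put $\pi(\zeta)=[\dd(\zeta)]$.

\begin{lemma}[Points of a conic occupy few classes]\label{conic}
Let $u,u'\in\Z$ and $\nu\in\OO$ be not all zero, with $u,u',\nu,\bar\nu\ll X^{O(1)}$. As $\zeta$ ranges over the solutions in $K$ of
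\[u+\Tr(\nu\zeta)+u'\Nm\zeta=0\]
with $\zeta,\bar\zeta\ll X^{O(1)}$, the classes $\pi(\zeta)$ lie in $O(X^\eps)$ cells.
\end{lemma}

\begin{proof}
Put $\Delta=\Nm\nu-uu'$ and $\alpha=\bar\nu+u'\zeta$. The equation gives
\[\Nm\alpha=\Delta\qquad\text{and}\qquad-\alpha\bar\zeta=u+\nu\zeta.\]
If $\Delta=0$, then $\alpha=0$. Here $u'=0$ would force $\nu=u=0$, so there is at most one solution.

Suppose $\Delta\neq0$, and write $\dd=\dd(\zeta)$. The pair $(\alpha,-\alpha\bar\zeta)$ is the image of $(1,\zeta)$ under a matrix over $\OO$ of determinant $\Delta$. Hence $\Delta\dd^{-1}\subseteq\alpha\bar\dd^{-1}\subseteq\dd^{-1}$, so that $\mathfrak e=\alpha\dd\bar\dd^{-1}$ is one of the $O(X^\eps)$ integral divisors of $\Delta$. Since $\alpha,\bar\alpha\ll X^{O(1)}$ and $|\alpha\bar\alpha|\geq1$, we have
\[|2\pi(\zeta)-[\mathfrak e]|=|[\alpha\OO]|\ll\log X.\]
Now apply \eqref{halving}.
\end{proof}

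\section{Large values of the exponential sum}\label{large}

Let $1\leq H\leq X^{2/3}$. Call a pair $(a,b)$ of positive integers \emph{$H$-admissible} if
\[a\leq H\qquad\text{and}\qquad|a\beta^2-b|\leq H/X.\]
For such a pair $b\asymp a$. Put $\omega=(a\beta+b/\beta)/2$, and let $\QQ_{a,b}(H)$ be the set of $\theta$ for which there are integers $c,r,s$ with
\begin{equation}\label{quadarc}
r^2-cs=ab,\quad|c|\leq H,\quad|c\theta-r-\omega|\leq\frac H{X^2},\quad|c\theta^2-2r\theta+s|\leq\frac H{X^2}.
\end{equation}
These conditions are preserved by $(\theta,r,s)\mapsto(\theta+1,r+c,s+2r+c)$, so we may view $\QQ_{a,b}(H)$ as a subset of $\R/\Z$. The set $\QQ(H)$ of quadratic arcs is the union of these sets over all $H$-admissible pairs.

\begin{lemma}[Large values lie on major or quadratic arcs]\label{dichotomy}
There is a constant $C_0$ such that, if $1\leq H\leq X^{2/3}$ and $|S(\theta)|>C_0XH^{-1/2}\log^2X$, then either $\theta\in\QQ(H)$ or
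\begin{equation}\label{majorarc}
\theta=p/q+t,\qquad(p,q)=1,\quad q\geq1,\quad q^2(1+X^2|t|)\leq H.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported $W:\R^2\to\R$ which equals $1$ on $[0,1]^2$. Then
\[S(\theta)=\sum_{n,m\in\Z}W(n/X,\beta n-m)\,\psi((n-\tfrac12)/X)\,\psi(\beta n-m)\,e(\theta nm).\]
By Fourier inversion and \eqref{psihat}, there are real $\phi_1,\phi_2$ such that $S(\theta)\ll|S'|\log^2X$, where
\[S'=\sum_{n,m}W(n/X,\beta n-m)e(\theta nm+\phi_1n+\phi_2m).\]
Writing $W_{n,m}(u,v)=W(u,v)W(u+n/X,v+\beta n-m)$, we have
\[|S'|^2\leq\sum_{n,m}\Bigl|\sum_{n',m'}W_{n,m}(n'/X,\beta n'-m')e(\theta mn'+\theta nm')\Bigr|.\]
For $(n,m,k,l)\in\Z^4$, put $y=\theta n-k$ and $z=\theta m-l$, and let
\[\mathbf x=(x_1,x_2,x_3,x_4)=\bigl(n/X,\ \beta n-m,\ y,\ X(z+\beta y)\bigr).\]
These vectors form a lattice $\Lambda$ of covolume $1$. By Poisson summation, the inner sum above equals $X\sum_{k,l}\widehat{W_{n,m}}(-x_4,x_3)$. The functions $W_{n,m}$ have uniformly bounded supports and derivatives, and vanish unless $x_1,x_2\ll1$. Therefore
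\begin{equation}\label{weyl}
|S'|^2\ll X\sum_{\mathbf x\in\Lambda}(1+|\mathbf x|)^{-5}.
\end{equation}

Given two vectors $\mathbf v,\mathbf v'\in\Lambda$ and linear forms $g,h$, write $[g,h]=g(\mathbf v)h(\mathbf v')-g(\mathbf v')h(\mathbf v)$. The non-degenerate alternating form
\[\Omega(\mathbf v,\mathbf v')=[x_1,x_4]-[x_2,x_3]=-[n,l]-[m,k]\]
takes integer values on $\Lambda$. Let $\mathbf v_1,\dots,\mathbf v_4$ be independent vectors attaining the successive minima. Since $\Omega$ cannot vanish on a three-dimensional space, $\lambda_2\lambda_3\gg1$. Since $\Omega(\mathbf v_1,\mathbf v_i)\neq0$ for some $i$, also $\lambda_1\lambda_4\gg1$. Hence $\lambda_2\lambda_3\asymp1$, and so $\lambda_2\ll1\ll\lambda_3$. A ball of radius $R\geq1$ about the origin thus contains $O(R^4/(\lambda_1\lambda_2))$ points of $\Lambda$, and \eqref{weyl} gives $|S'|^2\ll X/(\lambda_1\lambda_2)$. By hypothesis, then,
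\[\lambda_1\lambda_2\ll H'/X,\qquad\text{where }H'=H/C_0^2.\]

Take $(\mathbf v,\mathbf v')=(\mathbf v_1,\mathbf v_2)$. Every $[x_i,x_j]$ is now $O(H'/X)$, and in particular $\Omega(\mathbf v_1,\mathbf v_2)=0$. Define integers, not all zero, by
\[c=[n,m],\quad a=[n,k],\quad b=[l,m],\quad r=[n,l]=[k,m],\quad s=[k,l].\]
The Pl\"ucker relation reads $r^2-cs=ab$. With $\sigma=c\theta-r$, direct calculation gives
\begin{gather*}
[x_1,x_2]=-c/X,\qquad[x_1,x_3]=-a/X,\qquad[x_1,x_4]=\sigma-a\beta,\\
[x_2,x_4]=X(2\beta\sigma-a\beta^2-b),\qquad[x_3,x_4]=X(c\theta^2-2r\theta+s).
\end{gather*}
Moreover $a\beta^2-b=X^{-1}[x_2,x_4]-2\beta[x_1,x_4]\ll H'/X$.

If $a\neq0$, we may interchange $\mathbf v_1$ and $\mathbf v_2$ to arrange that $a\geq1$, and then $b\geq1$. For large $C_0$, the bounds just obtained say that $(a,b)$ is $H$-admissible and that \eqref{quadarc} holds.

If $a=0$, then $b=0$ and $r^2=cs$. We have $c\neq0$, as otherwise $r=0$ and the bound for $[x_3,x_4]$ gives $s=0$. Write $r/c=p/q$ in lowest terms and $t=\theta-p/q$. Since $s=cp^2/q^2$ is an integer, $q^2\mid c$. Hence $q^2(1+X^2|t|)\leq|c|+X^2|\sigma|\ll H'$, which gives \eqref{majorarc}.
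\end{proof}

\section{Positivity at major arcs}\label{major}

The main term in the next lemma is the one found in \cite{You}. What we need is an error term that matches Lemma \ref{dichotomy} across the whole range \eqref{majorarc}.

\begin{lemma}[Major arc estimate]\label{majorest}
Let $1\leq H\leq X^{2/3}$, and suppose that no $H$-admissible pair consists of two squares. For $\theta$ as in \eqref{majorarc},
\[S(\theta)=\frac1q\int_0^Xe(\beta tx^2)\,\mathrm dx+O(XH^{-1/2}\log^2X).\]
\end{lemma}

\begin{proof}
By \eqref{squaring}, the hypothesis implies that
\begin{equation}\label{betadioph}
k\|k\beta\|\gg H/X\qquad(1\leq k\leq H^{1/2}).
\end{equation}
Put $T=1+X^2|t|$, and note that $T\leq H\leq XH^{-1/2}$. Replacing $e(tn\lfloor\beta n\rfloor)$ by $e(\beta tn^2)$ changes $S(\theta)$ by $O(T)$. By \eqref{detect} and Poisson summation,
\[e\Bigl(\frac{pn\lfloor\beta n\rfloor}q\Bigr)=\sum_m\psi(\beta n-m)e\Bigl(\frac{pnm}q\Bigr)=\sum_{k\equiv pn\ (\mathrm{mod}\ q)}\widehat\psi(k/q)e(k\beta n/q)\]
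for $1\leq n\leq X$. Thus
\[S(\theta)=\sum_{k\in\Z}\widehat\psi(k/q)U_k+O(T),\qquad U_k=\sum_{\substack{1\leq n\leq X\\pn\equiv k\ (\mathrm{mod}\ q)}}e(k\beta n/q+\beta tn^2).\]
Comparison with an integral shows that $U_0$ is the stated main term plus $O(T)$.

Let $\rho_0=4|\beta|qT/X$, which is $o(1)$. We claim that
\begin{equation}\label{Uk}
U_k\ll\frac{T^{1/2}}{\rho_0+\|k\beta\|}.
\end{equation}
On writing $n=n_0+qx$, the phase has monotone derivative $k\beta+2\beta tqn$ in $x$, and this is within $\rho_0/2$ of $k\beta$. If $\|k\beta\|\geq\rho_0$, the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $U_k\ll\|k\beta\|^{-1}$. For every $k$ we have
\[U_k\ll T^{1/2}+\frac X{qT^{1/2}}\ll\frac{T^{1/2}}{\rho_0},\]
trivially if $T\leq2$, and by the second derivative test \cite[Theorem 2.2]{GK} otherwise. This proves \eqref{Uk}.

By \eqref{psihat}, the terms with $|k|>X^2/\eta$ contribute $O(1)$. Divide the remaining $k\neq0$ into $O(\log^2X)$ classes on which $L/2<|k|\leq L$ and $\rho/2<\rho_0+\|k\beta\|\leq\rho$, where $\rho\geq\rho_0$. A non-empty class contributes
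\begin{equation}\label{class}
\ll qT^{1/2}\,\frac{\mathcal N}{L\rho},
\end{equation}
where $\mathcal N\geq1$ counts the $(k,l)\in\Z^2$ with $0<|k|\leq L$ and $|k\beta-l|\leq\rho$. It suffices to bound \eqref{class} by $O(XH^{-1/2})$. Recall that $qT^{1/2}\leq H^{1/2}$, so this is clear if $\mathcal N\ll L\rho$.

Otherwise, by Section \ref{lattices}, all these points are multiples of one of them, say $(k_0,l_0)$ with $k_0\geq1$. Then $\mathcal N\ll\min(L/k_0,\rho/\|k_0\beta\|)$, and both quantities in the minimum are at least $1$. If $k_0>H^{1/2}$, then \eqref{class} is
\[\ll\frac{qT^{1/2}}{H^{1/2}\rho_0}\ll XH^{-1/2}.\]
If $k_0\leq H^{1/2}$, we bound the minimum by the product and use \eqref{betadioph} to obtain $\mathcal N\ll L\rho X/H$. This again suffices.
\end{proof}

The Fresnel integral $\int_0^x\cos(2\pi u^2)\,\mathrm du$ is non-negative for $x\geq0$ (a proof is in \cite[\S6]{You}), so the main term in Lemma \ref{majorest} has non-negative real part. Write $S^-=\max(0,-\Re S)$. Lemmas \ref{dichotomy} and \ref{majorest} show that, under the hypotheses of the latter and for some constant $C_1\geq1$,
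\begin{equation}\label{offquad}
S^-(\theta)\leq C_1XH^{-1/2}\log^2X\qquad(\theta\notin\QQ(H)).
\end{equation}

\begin{proof}[Proof of \eqref{onesided} and Theorem \ref{thm1}]
Take $H=X^{1/\mu-\eps}$ with $\eps$ small. For $a\leq H$ we have $\|a\beta^2\|\gg H^{1-\mu-\eps}$, while $H^{\mu+\eps}=o(X)$. So there are no $H$-admissible pairs, the set $\QQ(H)$ is empty, and \eqref{offquad} gives \eqref{onesided}.

Now let $A\subseteq\{1,\dots,N\}$ be $\beta$-free, with $N$ large, and take $X=\lceil\sqrt N\rceil$. Only $O(1)$ positive integers $n$ have $\lfloor\beta n\rfloor=0$, so orthogonality gives
\[\int_0^1|F_A|^2\,\Re S\ll|A|.\]
On an interval of length $\gg X^{-2}$ about $0$, we have $\Re S\geq X/2$ and $|F_A|\geq|A|/2$. Hence
\begin{equation}\label{count}
\frac{|A|^2}X\ll|A|+\int_0^1|F_A(\theta)|^2S^-(\theta)\,\mathrm d\theta.
\end{equation}
By \eqref{onesided} and Parseval's identity, $|A|\ll X^{2-1/(2\mu)+\eps}$, as required.
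\end{proof}

\section{Negativity at quadratic arcs}\label{negative}

Assume that $\mu=2$ and that \eqref{indep} holds. To prove \eqref{sharp}, it remains to find $\theta$ with $\Re S(\theta)\leq-X^{3/4-o(1)}$.

\begin{lemma}[Choice of an approximation]\label{choice}
There is a constant $\kappa>0$ such that, for all large $X$, there are coprime integers $a,b$ with
\[a\equiv3\ (\mathrm{mod}\ 4),\qquad a=X^{1/2+o(1)},\qquad\beta^2-\frac ba\ll\frac1{X\log^2X},\]
and with $\|ka\beta\|\geq X^{\kappa-1/2}$ for all $1\leq k\leq X^\kappa$.
\end{lemma}

\begin{proof}
Let $Y$ be the least denominator of a convergent to $\beta^2$ with $Y\geq X^{1/2}\log X$. As $\mu=2$, we have $Y=X^{1/2+o(1)}$. Label this convergent and its predecessor $b_1/a_1$ and $b_2/a_2$, in such an order that $a_1$ is odd. Then $|a_i\beta^2-b_i|\leq1/Y$ and $|a_1b_2-a_2b_1|=1$. Choose $1\leq j\leq4$ with $ja_1+a_2\equiv3\pmod4$, and put
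\[(a,b)=j(a_1,b_1)+(a_2,b_2),\qquad(a',b')=(a,b)+4(a_1,b_1).\]
Both pairs have every required property except perhaps the last.

If the last property fails for both, then some $1\leq k\leq X^{2\kappa}$ has $\|ka\beta\|,\|ka'\beta\|\leq X^{2\kappa-1/2}$. Write $\mathbf b=(1,\beta,\beta^2)$. There are then independent integer vectors $(ka,l,kb)$ and $(ka',l',kb')$ within $O(X^{2\kappa-1/2})$ of $ka\mathbf b$ and $ka'\mathbf b$ respectively. Their cross product $u\neq0$ satisfies $|u|\ll X^{5\kappa}$. Being orthogonal to the first vector, it also satisfies $u\cdot\mathbf b\ll X^{7\kappa-1}$. For small $\kappa$, this contradicts \eqref{indep}.
\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
Take $a,b$ from Lemma \ref{choice}. For a bounded real $\tau$ to be chosen, put
\[\theta=2\beta+t,\qquad\text{where}\quad\beta t=\frac ba-\beta^2+\frac\tau{X^2}\ll\frac1{X\log^2X}.\]
Let $v_n=\{\beta n\}$ be the fractional part. We use the congruence $2\beta n\lfloor\beta n\rfloor\equiv\beta^2n^2-v_n^2\pmod1$, whose case $\beta=\sqrt2$ is attributed to Ruzsa (see \cite[\S1]{You}). It gives
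\begin{equation}\label{twisted}
S(\theta)=\sum_{1\leq n\leq X}e\Bigl(\frac{bn^2}a+\frac{\tau n^2}{X^2}\Bigr)e(-v_n^2)\sum_{j\geq0}\frac{(-2\pi itnv_n)^j}{j!}.
\end{equation}

By Weyl differencing, the sum of $e(bn^2/a+\phi n)$ over an interval of length at most $a$ is $O(\sqrt{a\log a})$, uniformly in $\phi$. Splitting into blocks of length $a$ and summing a geometric series, we obtain
\begin{equation}\label{blocks}
\sum_{1\leq n\leq X'}e(bn^2/a+\phi n)\ll\sqrt{a\log a}\,\min(X/a,\|a\phi\|^{-1})\qquad(X'\leq X).
\end{equation}
By partial summation, the same bound holds with the weight $(n/X)^je(\tau n^2/X^2)$ inserted, uniformly in $j\geq0$.

The function $e(-\{x\}^2)$ is continuous and piecewise smooth, so its Fourier coefficients satisfy $c_k\ll(1+|k|)^{-2}$. At the points $\beta n$ with $1\leq n\leq X$, the function $\{x\}$ agrees with its convolution with $(2\eta)^{-1}1_{[-\eta,\eta]}$, whose Fourier coefficients have $\ell^1$ norm $O(\log X)$. Inserting these expansions and using \eqref{blocks}, we see that the terms $j\geq1$ of \eqref{twisted} contribute
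\[\ll\sum_{j\geq1}\frac{O(|t|X\log X)^j}{j!}\,Xa^{-1/2}\sqrt{\log X}=o(Xa^{-1/2}).\]

In the term $j=0$, write $e(-v_n^2)=\sum_kc_ke(k\beta n)$. The frequencies $k\neq0$ contribute $O(X^{3/4-\kappa+o(1)})$. This follows from \eqref{blocks}, together with Lemma \ref{choice} for $|k|\leq X^\kappa$ and the decay of $c_k$ for $|k|>X^\kappa$. Since $a\equiv3\pmod4$, the Gauss sum $\sum_{n\bmod a}e(bn^2/a)$ equals $\pm i\sqrt a$. Partial summation for $k=0$ therefore yields
\[S(\theta)=Xa^{-1/2}\Bigl(\pm ic_0\int_0^1e(\tau u^2)\,\mathrm du+o(1)\Bigr).\]

Here $c_0=\int_0^1e(-v^2)\,\mathrm dv=0.244\ldots-0.171\ldots i$, so $|\arg c_0|<\pi/4$. The argument of the integral in the last display tends to $\pm\pi/4$ as $\tau\to\pm\infty$. Take $\tau=\pm\tau_0$, with the same sign as in the Gauss sum and with $\tau_0$ a large absolute constant. The leading term then has argument close to $\pm3\pi/4+\arg c_0$, and so has negative real part. Hence $-\Re S(\theta)\gg Xa^{-1/2}=X^{3/4+o(1)}$.
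\end{proof}

\section{A fourth moment estimate on quadratic arcs}\label{fourth}

Throughout this section,
\[1\leq H\leq X^{4/7}/\log X,\]
and $(a,b)$ is an $H$-admissible pair for which $D=ab$ is not a square. Put $f=f(D)$, and let $\sqrt D$ be the square root with the same sign as $\beta$. All estimates are uniform in these data.

In \eqref{quadarc} we have $c\neq0$, because $D$ is not a square. The number
\[\gamma=\frac{r+\sqrt D}c\]
determines $c,r,s$. Now $c\theta^2-2r\theta+s=(\theta-\gamma)(c\theta-r+\sqrt D)$, where $c\theta-r=\omega+o(1)$ has the same sign as $\sqrt D$, and $|\sqrt D|\asymp a$. So \eqref{quadarc} implies that
\begin{equation}\label{neargamma}
\theta-\gamma\ll H/(aX^2).
\end{equation}

Fix $1\leq Q\leq H$. Let $\Gamma$ be the finite set of $\gamma\in[0,1)$ with $Q\leq|c|<2Q$ for which \eqref{quadarc} has a real solution, and choose one solution $\theta_\gamma$ for each $\gamma\in\Gamma$. By \eqref{quadarc} and \eqref{neargamma}, any other solution belonging to $\gamma$ is within distance $w$ of $\theta_\gamma$, where
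\begin{equation}\label{width}
w\ll\frac H{\max(a,Q)X^2}.
\end{equation}

\begin{lemma}[A sum or difference nearly determines its class]\label{sumclass}
Fix a sign $\pm$ and an arc $I\subset\R/\Z$ of length $X^{-2}$. As $\gamma,\gamma'\in\Gamma$ vary subject to $\theta_\gamma\pm\theta_{\gamma'}\in I$, the classes $\pi(\gamma\pm\gamma')$ lie in $O(X^\eps)$ cells. Furthermore, $\|\theta_\gamma-\theta_{\gamma'}\|>2X^{-2}$ whenever $\gamma\neq\gamma'$.
\end{lemma}

\begin{proof}
Let $\zeta=\gamma\pm\gamma'$, and define integers
\[P=cc',\quad j=c'\pm c,\quad k=rc'\pm r'c,\quad B=sc'+s'c\pm2(rr'-D).\]
Then $\zeta=(k+j\sqrt D)/P$ and $\Nm\zeta=B/P$. Suppose that $\theta_\gamma\pm\theta_{\gamma'}=\xi+O(X^{-2})$, with $\xi$ real. We claim that
\begin{equation}\label{box}
P\ll H^2,\quad j\ll H,\quad P\xi-k-j\omega\ll\frac{H^2}{X^2},\quad P\xi^2-2k\xi+B\ll\frac{H^2}{X^2}.
\end{equation}
The first two bounds are clear. The third expression equals
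\[c'(c\theta_\gamma-r-\omega)\pm c(c'\theta_{\gamma'}-r'-\omega)+O(H^2/X^2),\]
and so is controlled by \eqref{quadarc}. The fourth equals $(\xi-\zeta)(P(\xi-\zeta)+2j\sqrt D)$. By \eqref{neargamma} the first factor is $O(H/(aX^2))$, and hence the second is $O(Ha)$. This proves \eqref{box}.

If $\|\theta_\gamma-\theta_{\gamma'}\|\leq2X^{-2}$, we may take $\xi\in\Z$. The integer $P\xi^2-2k\xi+B=P\Nm(\xi-\zeta)$ must then vanish. Thus $\gamma-\gamma'\in\Z$, and so $\gamma=\gamma'$.

For the main assertion, note that $\theta_\gamma\ll1$. After dividing into $O(1)$ cases, we may therefore use a single $\xi\ll1$ for all the pairs. The four linear forms in $(P,j,k,B)$ appearing in \eqref{box} have determinant $-1$. Any four of our integer vectors $(P,j,k,B)$ consequently have determinant $O(H^7/X^4)=o(1)$, and are linearly dependent. Their entries are $O(H^2)$, so all of them satisfy one non-trivial linear relation with integer coefficients of size $X^{O(1)}$. Multiply this relation by $2D/P$, and use
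\[2Dj/P=\Tr(\sqrt D\,\zeta),\qquad2k/P=\Tr\zeta,\qquad B/P=\Nm\zeta.\]
The result is an equation for $\zeta$ to which Lemma \ref{conic} applies.
\end{proof}

\begin{lemma}[A class nearly determines the frequency]\label{fibre}
Each cell contains $\pi(\gamma)$ for $O(X^\eps f^2(1+Q/a))$ elements $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Write $\dd=\dd(\gamma)$. Gauss's lemma on contents, applied to $cx^2-2rx+s=c(x-\gamma)(x-\bar\gamma)$, gives $\Nm\dd=|c|/g$, where $g=\gcd(c,2r,s)$. As $g^2\mid4D$, we have $g\mid2f$. Hence $\dd$ leaves $O(X^\eps)$ possibilities for $c$. The congruence $r^2\equiv D\pmod c$ has $O(X^\eps f)$ solutions, since modulo a power of a prime $p$ it has at most $4p^{v_p(f)}$, where $v_p$ is the $p$-adic valuation. Each ideal $\dd$ therefore arises from $O(X^\eps f)$ elements of $\Gamma$.

Next write $\dd=h\mathfrak b$, where $h\in\mathbb N$ and the integral ideal $\mathfrak b$ is divisible by no rational integer exceeding $1$. Then $[\mathfrak b]=\pi(\gamma)$ and $\Nm\mathfrak b\leq2Q$. Since $c/h\in\dd\bar{\mathfrak b}\subseteq\dd$, we have $(r+\sqrt D)/h=c\gamma/h\in\OO$. So $h\mid2f$, which leaves $O(X^\eps)$ possibilities for $h$.

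It remains to count the ideals $\mathfrak b$ whose class lies in the given cell. Fix one, say $\mathfrak b_0$. Each of them has the form $\alpha\mathfrak b_0$ with
\[|\alpha|\asymp|\bar\alpha|\ll(Q/\Nm\mathfrak b_0)^{1/2}.\]
Here $(\alpha,\bar\alpha)$ is a primitive vector of the planar lattice defined by $\mathfrak b_0^{-1}$, whose covolume is at least $|\sqrt D|/(f\Nm\mathfrak b_0)$. By Section \ref{lattices} there are $O(1+fQ/a)$ such vectors. Multiplying the three counts proves the lemma.
\end{proof}

\begin{lemma}[Fourth moment]\label{lambda4}
For all complex numbers $z_\gamma$,
\[\sum_{1\leq n\leq X^2}\Bigl|\sum_{\gamma\in\Gamma}z_\gamma e(n\theta_\gamma)\Bigr|^4\ll X^{2+\eps}f^2(1+Q/a)\Bigl(\sum_{\gamma\in\Gamma}|z_\gamma|^2\Bigr)^2.\]
\end{lemma}

\begin{proof}
For $\gamma_1,\dots,\gamma_4\in\Gamma$, abbreviate $\theta_{\gamma_i}$, $\pi(\gamma_i)$, $z_{\gamma_i}$ to $\theta_i$, $\pi_i$, $z_i$. Consider the conditions
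\begin{align}
\|\theta_1+\theta_2-\theta_3-\theta_4\|&\leq X^{-2},\label{c1}\\
|\pi_1+\pi_2-\pi_3-\pi_4|&\leq1,\label{c2}\\
|\pi_1-\pi_2+\pi_3-\pi_4|&\leq1.\label{c3}
\end{align}
For non-negative $z$ and $i=1,2,3$, let $\EE_i(z)$ be the sum of $z_1z_2z_3z_4$ over the quadruples satisfying the first $i$ of these conditions. Let $\kappa_i$ be the least number such that $\EE_i(z)\leq\kappa_i\|z\|_2^4$ for all non-negative $z$.

Majorise the range of $n$ by $\Phi(n/X^2)$, where $\Phi\geq1_{[0,1]}$ is a Schwartz function with $\widehat\Phi$ supported in $[-1,1]$. By Poisson summation, the sum in the lemma is $O(X^2\EE_1(|z|))$. It therefore suffices to prove that
\begin{equation}\label{chain}
\kappa_1\ll X^\eps\kappa_2,\qquad\kappa_2\ll X^\eps\kappa_3,\qquad\kappa_3\ll X^\eps f^2(1+Q/a).
\end{equation}

We first account for common factors of denominators. Given a sign, define the \emph{type} of a pair $(\gamma,\gamma')$ to be
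\[\mathfrak t=\dd(\gamma)\dd(\gamma')\dd(\gamma\pm\gamma')^{-1}.\]
Suppose a prime ideal divides $\dd(\gamma)$ and $\dd(\gamma')$ to orders $x$ and $x'$. Its order in $\mathfrak t$ is $\min(x,x')$ if $x\neq x'$, and lies in $[x,2x]$ if $x=x'$. So $\mathfrak t$ is an integral ideal dividing both $\dd(\gamma)^2$ and $\dd(\gamma')^2$. Let $z^{\mathfrak t}$ be the restriction of $z$ to those $\gamma$ with $\mathfrak t\mid\dd(\gamma)^2$. The divisor bound gives
\begin{equation}\label{types}
\sum_{\mathfrak t}\|z^{\mathfrak t}\|_2^2\ll X^\eps\|z\|_2^2.
\end{equation}
Partition $\R/\Z$ into arcs $I$ of length $X^{-2}$. Since $\pi(\gamma)+\pi(\gamma')=[\mathfrak t]+\pi(\gamma\pm\gamma')$, Lemma \ref{sumclass} has the following consequence, for either sign.
\begin{itemize}
\item[($*$)] Among the pairs of a given type with $\theta_\gamma\pm\theta_{\gamma'}$ in a given arc $I$, the sum $\pi(\gamma)+\pi(\gamma')$ lies in $O(X^\eps)$ cells.
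\end{itemize}

For the first bound in \eqref{chain}, use the sign $+$. Let $m(I)$ be the sum of $z_1z_2$ over pairs with $\theta_1+\theta_2\in I$. Then $\EE_1(z)\ll\sum_Im(I)^2$. Let $m_{\mathfrak t}(I,J)$ be the part of $m(I)$ from pairs of type $\mathfrak t$ with $\pi_1+\pi_2$ in the cell $J$. Minkowski's inequality in $\mathfrak t$, followed by Cauchy--Schwarz in $J$ and ($*$), gives
\[\EE_1(z)^{1/2}\ll X^\eps\sum_{\mathfrak t}\Bigl(\sum_{I,J}m_{\mathfrak t}(I,J)^2\Bigr)^{1/2}\leq X^\eps\sum_{\mathfrak t}\EE_2(z^{\mathfrak t})^{1/2}.\]
By \eqref{types}, it follows that $\kappa_1\ll X^\eps\kappa_2$.

For the second bound, use the sign $-$ and regroup each quadruple as $(\gamma_1,\gamma_3)$, $(\gamma_4,\gamma_2)$. Conditions \eqref{c1} and \eqref{c2} say that $(\theta_1-\theta_3,\pi_1-\pi_3)$ is close to $(\theta_4-\theta_2,\pi_4-\pi_2)$. Hence $\EE_2(z)\ll\sum_{I,J'}m'(I,J')^2$, where $m'(I,J')$ is the sum of $z_1z_3$ over pairs with $\theta_1-\theta_3\in I$ and with $\pi_1-\pi_3$ in the cell $J'$. Let $m'_{\mathfrak t}(I,J',J)$ be the part from pairs of type $\mathfrak t$ with $\pi_1+\pi_3\in J$. Using ($*$) as before,
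\[\EE_2(z)^{1/2}\ll X^\eps\sum_{\mathfrak t}\Bigl(\sum_{I,J',J}m'_{\mathfrak t}(I,J',J)^2\Bigr)^{1/2}\leq X^\eps\sum_{\mathfrak t}\EE_3(z^{\mathfrak t})^{1/2},\]
and so $\kappa_2\ll X^\eps\kappa_3$.

Finally, \eqref{c2} and \eqref{c3} together imply that $|2\pi_1-2\pi_4|\leq2$. Given $\gamma_1$ and $\gamma_2$, there are thus $O(X^\eps f^2(1+Q/a))$ choices of $\gamma_4$, by \eqref{halving} and Lemma \ref{fibre}. Then \eqref{c1} and the spacing in Lemma \ref{sumclass} leave at most one choice of $\gamma_3$. The same count applies when $\gamma_3$ and $\gamma_4$ are given. The third bound in \eqref{chain} now follows from $2z_1z_2z_3z_4\leq z_1^2z_2^2+z_3^2z_4^2$.
\end{proof}

\begin{lemma}[Fourier mass on quadratic arcs]\label{mass}
For every $A\subseteq\{1,\dots,X^2\}$,
\[\int_{\QQ_{a,b}(H)}|F_A(\theta)|^2\,\mathrm d\theta\ll X^\eps\,\frac{f(ab)}a\,\frac HX\,|A|^{3/2}.\]
\end{lemma}

\begin{proof}
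For each real $t$, duality, H\"older's inequality, and Lemma \ref{lambda4} give
\begin{align*}
\sum_{\gamma\in\Gamma}|F_A(\theta_\gamma+t)|^2&=\sup_{\|z\|_2\leq1}\Bigl|\sum_{n\in A}e(nt)\sum_{\gamma\in\Gamma}z_\gamma e(n\theta_\gamma)\Bigr|^2\\
&\ll|A|^{3/2}X^{1+\eps}f(1+Q/a)^{1/2}.
\end{align*}
Integrate over $|t|\leq w$, noting from \eqref{width} that $w(1+Q/a)^{1/2}\ll H/(aX^2)$. Summing over $Q=1,2,4,\dots$ up to $H$ accounts for all of $\QQ_{a,b}(H)$.
\end{proof}

\section{Almost all coefficients}\label{almostall}

\begin{lemma}[Square factors of typical approximations]\label{metric}
For almost every $\beta$, the number $\beta^2$ is irrational and
\begin{equation}\label{typical}
\sum_{\substack{a,b\geq1\\|a\beta^2-b|\leq1/2}}\frac{f(ab)}{a^{1+\eps}|a\beta^2-b|^{1-\eps}}<\infty\qquad\text{for every }0<\eps<1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps$ and $R\geq1$, and integrate the sum with respect to $\beta^2$ over $(0,R]$. The result is
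\[\ll_\eps\sum_{a\geq1}a^{-2-\eps}\sum_{b\leq2Ra}f(ab).\]
For $Z\geq2$ we have $\sum_{D\leq Z}f(D)\leq\sum_{d\leq Z}Z/d\ll Z\log Z$. By the divisor bound, the terms with $Y\leq a<2Y$ therefore contribute $O_{R,\eps}(Y^{-\eps/2})$, and the integral is finite. The summands in \eqref{typical} increase as $\eps$ decreases, so countably many choices of $\eps$ and $R$ suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\beta$ be as in Lemma \ref{metric}. The terms of \eqref{typical} are bounded, so $\mu=2$ and our earlier results apply. Put $H_0=X^{4/7}/\log X$, and let $1\leq H\leq H_0$. By \eqref{typical},
\begin{equation}\label{sumf}
\sum_{(a,b)\ H\text{-admissible}}\frac{f(ab)}a\ll H^\eps(H/X)^{1-\eps}=X^\eps H/X.
\end{equation}
This is $o(1)$, whereas a pair with $ab$ a square would contribute $\sqrt{b/a}\gg1$. So there is no such pair. Hence \eqref{offquad} holds, and Lemma \ref{mass} applies to every $H$-admissible pair.

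Let $A\subseteq\{1,\dots,N\}$ be $\beta$-free, and take $X=\lceil\sqrt N\rceil$. Lemma \ref{mass} and \eqref{sumf} give
\[\int_{\QQ(H)}|F_A|^2\ll X^\eps H^2X^{-2}|A|^{3/2}.\]
Write $V(H)=C_1XH^{-1/2}\log^2X$, and let $H$ run through those of $H_0,H_0/2,H_0/4,\dots$ which are at least $1$. Since $S^-\leq X\leq V(1)$, any $\theta$ with $S^-(\theta)>V(H_0)$ satisfies $V(H)<S^-(\theta)\leq V(H/2)$ for one of these $H$. By \eqref{offquad}, it then lies in $\QQ(H)$. Thus \eqref{count} yields
\begin{align*}
\frac{|A|^2}X&\ll V(H_0)|A|+X^\eps\sum_HV(H)H^2X^{-2}|A|^{3/2}\\
&\ll X^{5/7+\eps}|A|+X^{-1/7+\eps}|A|^{3/2}.
\end{align*}
Whichever term dominates, we conclude that $|A|\ll X^{12/7+\eps}\ll N^{6/7+\eps}$.
\end{proof}

\begin{thebibliography}{FLMMR26}

\bibitem[BH96]{BH} V. Bergelson and I. J. H{\aa}land, \emph{Sets of recurrence and generalized polynomials}, Convergence in ergodic theory and probability, de Gruyter, 1996, 91--110.

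\bibitem[BM22]{BM} T. F. Bloom and J. Maynard, \emph{A new upper bound for sets with no square differences}, Compos. Math. \textbf{158} (2022), 1777--1798.

\bibitem[BGHM22]{BGHM} P. Buterus, F. G\"otze, T. Hille, and G. Margulis, \emph{Distribution of values of quadratic forms at integral points}, Invent. Math. \textbf{227} (2022), 857--961.

\bibitem[Das25]{Dask} L. Daskalakis, \emph{Pointwise convergence of ergodic averages along quadratic bracket polynomials}, arXiv:2510.27590.

\bibitem[Dav58]{Dav} H. Davenport, \emph{Indefinite quadratic forms in many variables (II)}, Proc. London Math. Soc. (3) \textbf{8} (1958), 109--126.

\bibitem[FL26]{FL} S. Fan and A. Lott, \emph{The optimal van der Corput property for squares}, arXiv:2610.07765.

\bibitem[FLMMR26]{FLMMR} S. Fan, A. Lott, \'A. Magyar, M. Matolcsi, and I. Z. Ruzsa, \emph{On the van der Corput property for cubes}, arXiv:2611.05267.

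\bibitem[Fur77]{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[GK91]{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem[Gre24]{Green} B. Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. \textbf{37} (2024), 1121--1201.

\bibitem[GS25]{GS} B. Green and M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem[GT12]{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem[HB02]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem[KMF78]{KMF} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978), 335--342.

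\bibitem[MW21]{MW} J. Marklof and M. Welsh, \emph{Bounds for theta sums in higher rank I}, arXiv:2108.01040.

\bibitem[Nea11]{Neale} V. Neale, \emph{Bracket quadratics as asymptotic bases for the natural numbers}, PhD thesis, University of Cambridge, 2011.

\bibitem[Ope26]{OAI} OpenAI, \emph{A power saving for square-difference-free sets}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[S\'ar78]{Sar} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers. I}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149.

\bibitem[Sch08]{Schoof} R. Schoof, \emph{Computing Arakelov class groups}, Algorithmic number theory, MSRI Publ. \textbf{44}, Cambridge University Press, 2008, 447--495.

\bibitem[You26]{You} K. Younis, \emph{Sets whose differences avoid a bracket quadratic}, arXiv:2608.30078.

\end{thebibliography}
\end{document}
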